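\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\uu}{\mathfrak u}
\newcommand{\oo}{\mathfrak o}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\st}{\chi_t^{\rm st}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bf #1} {\it #2}\par\medskip}

\begin{document}

\title{A weighted multiplicity formula for non-abelian group actions and singular symplectic reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tian and Zhang proved a weighted quantization formula for the Spin$^c$-Dirac operator twisted by $\wedge^{p,0}(T^*M)$, assuming that the group is a torus and the reduction is smooth. We remove both assumptions. The reduced side becomes a sum over the strata of the symplectic quotient, each weighted by the cohomology of the classifying space of its stabilizer. For a prequantum bundle this determines all multiplicities: the equivariant $\chi_y$-genus expands in Hall-Littlewood polynomials, with coefficients given by the weighted $\chi_y$-genera of the reductions.
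\end{abstract}

\head{\S 0. Introduction}

In [TZ2], Tian and Zhang extended their analytic proof [TZ1] of the Guillemin-Sternberg conjecture to Spin$^c$-complexes twisted by exterior powers of the cotangent bundle. Their main theorem concerns a torus acting freely on the zero level of the moment map. The purpose of this paper is to find and prove the corresponding formula for every compact group and every level, singular or not.

Let $(M,\omega)$ be a closed symplectic manifold with a Hamiltonian action of a compact Lie group $G$. Identify $\g^*$ with $\g$ by an invariant inner product. The moment map $\mu:M\to\g$ satisfies $d\langle\mu,V\rangle=\omega(V_M,\cdot)$, where $V_M(x)=\frac{d}{ds}|_{s=0}\exp(sV)x$. Fix an invariant compatible almost complex structure. We regard $TM$ as a complex bundle and write $T^*M$ for its complex dual.

For an equivariant complex vector bundle $E$, let $Q(M,E)\in R(G)$ be the index of the Spin$^c$-Dirac operator twisted by $E$. For any complex bundle or representation $F$ put
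\[
\Lambda_t(F)=\sum_{p\ge0}(-t)^p\wedge^pF,\qquad S_t(F)=\sum_{p\ge0}t^pS^pF=\Lambda_t(F)^{-1}.
\]
The indices studied in [TZ2] are the coefficients of
\[
\chi_t(M,E)=Q(M,\Lambda_t(T^*M)\otimes E)\in R(G)[t],\tag{0.1}
\]
which is Hirzebruch's $\chi_y$-genus at $y=-t$. The same notation applies to closed symplectic orbifolds. A superscript $G$ on a virtual representation denotes the multiplicity of the trivial representation. If $V$ lies in the stabilizer algebra $\g_x$, the {\it $V$-weights} of $E_x$ are the eigenvalues of $V/(2\pi\sqrt{-1})$ on $E_x$. Set $Z=\mu^{-1}(0)$ and $M_G=Z/G$.

\stmt{Definition 0.1.}{The bundle $E$ is

a) $\mu$-positive, if all $\mu(x)$-weights of $E_x$ are positive whenever $0\ne\mu(x)\in\g_x$;

b) admissible, if $\g_z$ acts trivially on $E_z$ for every $z\in Z$;

c) a moment bundle, if all $V$-weights of $E_x$ equal $\langle\mu(x),V\rangle$, for all $x\in M$ and $V\in\g_x$.}

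Condition a) is [TZ2, Definition 0.1], and b), c) are adapted from [MS]. Condition b) is what allows $E$ to descend to $M_G$, and it is automatic when $0$ is a regular value. A prequantum line bundle satisfies c), and c) implies a) and b).

When $G$ is a torus acting freely on $Z$ and $E$ is $\mu$-positive, [TZ2, Theorem 0.2] reads
\[
\chi_t(M,E)^G=(1-t)^{\dim G}\,\chi_t(M_G,E_G).\tag{0.2}
\]
For non-abelian $G$ the left side is not determined by $M_G$. For example, if $SU(2)$ acts on $\PP^1$ and $E=\mathcal O(2)$, it equals $-t$, while $M_G$ is empty.

To state the general formula, let $H\subset G$ be a closed connected subgroup with normalizer $N(H)$, and set
\[
Z_H=\{z\in Z:\ G_z^0=H\},\qquad \Sigma_H=Z_H/N(H).
\]
The $\Sigma_H$ are symplectic orbifolds, in general not compact. As $(H)$ runs over conjugacy classes, they form a finite stratification of $M_G$ ([SL], [MS]). A representation $R$ of the finite group $\pi_0N(H)$ defines a flat orbibundle on $\Sigma_H$. The weight of the stratum will be the following series of such representations:
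\[
B_t(H)=S_t(\h_\C)^H=\sum_{k\ge0}t^k\,H^{2k}(BH;\C).\tag{0.3}
\]

For admissible $E$, we define in Section 2 a {\it compactly supported genus} $\chi^c_t(\Sigma_H,E\otimes R)\in{\bf Z}[[t]]$. It is an index on a compactification of $\Sigma_H$, with the boundary divisors subtracted, and we prove that it is independent of the choices made. If all stabilizers on $Z$ have the same dimension, it is the ordinary genus (0.1). Put
\[
\st(M_G,E)=\sum_{(H)}\chi_t^c\big(\Sigma_H,E\otimes B_t(H)\big).\tag{0.4}
\]

\stmt{Theorem 0.2.}{For any compact Lie group $G$ and any $\mu$-positive admissible bundle $E$, with no regularity assumption on $\mu$,
\[
\big[\chi_t(M,E)\otimes S_t(\g_\C)\big]^G=\st(M_G,E).\tag{0.5}
\]}

If $0$ is a regular value, the right side is $\chi_t(M_G,E_G)$. If $G$ is a torus, then $S_t(\g_\C)=(1-t)^{-\dim G}$. Thus (0.2) is a special case. We show in Section 3 that neither hypothesis on $E$ can be dropped.

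Now let $G$ be connected, with Weyl group $W$. For a dominant integral weight $\xi$ with stabilizers $G_\xi$ and $W_\xi$, set
\[
P_\xi(t)=\sum_{w\in W/W_\xi}w\Big(e^\xi\prod_{\langle\alpha,\xi\rangle>0}\frac{1-te^{-\alpha}}{1-e^{-\alpha}}\Big),\qquad b_\xi(t)=\prod_{i}(1-t^{d_i}).\tag{0.6}
\]
Here $\alpha$ runs over the roots, and the $d_i$ are the degrees of the basic invariant polynomials on $\g_\xi$. The $P_\xi$ are the Hall-Littlewood polynomials of $G$ [Ma2], and $P_\xi(0)$ is the irreducible character of highest weight $\xi$.

Let $O_\xi$ be the coadjoint orbit of $\xi$, with prequantum bundle $L_\xi$, and let $O_\xi^-$ carry the opposite symplectic form. The reduction $M_\xi=\mu^{-1}(\xi)/G_\xi$ is the reduction at zero of $M\times O_\xi^-$. Write $\st(M_\xi,E_\xi)$ for the quantity (0.4) attached to this product and the bundle $E\boxtimes L_\xi^*$.

\stmt{Theorem 0.3.}{If $G$ is connected and $E$ is a moment bundle, then
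\[
\chi_t(M,E)=\sum_{\xi}b_\xi(t)\,\st(M_\xi,E_\xi)\,P_\xi(t),\tag{0.7}
\]
where $\xi$ runs over the dominant integral weights in $\mu(M)$.}

This computes the multiplicity of every irreducible representation in every $Q(M,\wedge^{p,0}(T^*M)\otimes E)$. Singular levels cannot be avoided in (0.7), because the fixed points of a maximal torus lie over integral weights.

Several earlier results are close to these. At $t=0$, singular reductions were treated by Meinrenken and Sjamaar [MS], and then by Paradan [P] and Paradan and Vergne [PV]. For general $t$, [TZ2, Theorem 3.6] treats a singular level of a circle action by means of a nearby reduction and fixed point terms. Agapito [Ag] treats toric manifolds. The case $t=-1$ is the signature quantization of [GSW] and [GR].

The closest non-abelian result is due to Teleman [Te, Theorem 7.1]; see also [To]. For a polarized projective manifold, he shows that the twisted differential forms of the quotient stack have the same cohomology as those of its semistable part. The left side of (0.5) is the generating series of their Euler characteristics. So the factor $S_t(\g_\C)$ is his, and so is the case of (0.5) in which $M$ is projective, $E$ is the polarization and $0$ is regular. To our knowledge, the sum over strata in (0.5) and the expansion (0.7) are new, even for projective $M$. We do not discuss the holomorphic Morse inequalities of [TZ2].

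The proof uses Paradan's localization theorem and Kirwan's partial desingularization [K2], in the symplectic form given to it in [MS]. Removing one stratum at a time follows Kirwan's computation of Betti numbers. The key point is that subtracting an exceptional divisor from $\chi_t$ amounts to twisting by {\it positive} powers of a line bundle which is positive for the new moment map. As a result, the critical points created by the blow-up contribute nothing.

Section 1 sets up a localized version of $\chi_t$ and proves a blow-up formula for it. Section 2 constructs $\chi_t^c$ and proves Theorems 0.2 and 0.3. Section 3 gives consequences and examples.

\head{\S 1. Localized indices and a blow-up formula}

In a) we recall the localized index. In b) we compute it in two local situations, and in c) we determine how it changes under a blow-up. Tensor products are often written as products.

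\head{a). The localized index}

Let $X$ be an almost complex $G$-manifold, possibly non-compact, with an invariant Hermitian metric. An equivariant map $\phi:X\to\g$ defines the vector field $\kappa_\phi(x)=\phi(x)_X(x)$. Call $\phi$ {\it localizing} if the zero set of $\kappa_\phi$ is compact. Let $T_GX$ be the set of tangent vectors orthogonal to the orbits. For localizing $\phi$, the Clifford symbol
\[
\sigma_\phi(x,v)=c(v+\kappa_\phi(x)):\wedge^{\rm even}T_xX\to\wedge^{\rm odd}T_xX
\]
is invertible on $T_GX$ outside a compact set. It is therefore transversally elliptic in the sense of Atiyah [A].

Let $Q_\phi(X,F)\in\bf Z$ be the multiplicity of the trivial representation in the index of $\sigma_\phi\otimes F$. We extend this linearly to power series $F$ in $t$ whose coefficients are virtual bundles, and put
\[
I_\phi(X,F)=Q_\phi\big(X,\Lambda_t(T^*X)\,S_t(\g_\C)\,F\big).\tag{1.1}
\]
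A superscript indicates the group when it is not $G$.

We use the following standard properties ([A], [P], [PV]). The number $Q_\phi(X,F)$ depends only on a neighborhood of the zeros of $\kappa_\phi$, and is additive over disjoint compact pieces of the zero set. It is invariant under homotopies of the data during which the zeros stay in a fixed compact set. For closed $X$ it equals $Q(X,F)^G$. We also use that Atiyah's index commutes with direct images under embeddings and is multiplicative in fibre bundles.

Suppose that $(X,\omega,\mu)$ is Hamiltonian, that $\omega$ tames the almost complex structure, and that $\mu$ is localizing. The zero set of $\kappa_\mu$ is a finite disjoint union of compact sets
\[
G\cdot Z_\beta,\qquad Z_\beta=X^\beta\cap\mu^{-1}(\beta),
\]
where $X^\beta$ is the zero set of $\beta_X$ [K1]. For $\beta\ne0$, split the normal bundle of $X^\beta$ as $\N_+\oplus\N_-$ according to the sign of the $\beta$-weights. Let $\uu\subset\g_\C$ be the sum of the spaces of positive $\beta$-weight.

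\stmt{Theorem 1.1 {\rm([P], [PV])}.}{For $\beta\neq0$, the contribution of $G\cdot Z_\beta$ to $Q_\mu(X,F)$ is
\[
Q^{G_\beta}_{\mu-\beta}\Big(X^\beta,\ F\,\Lambda_1(\uu\oplus\uu^*)\,S_1(\N_-^*)\,(-1)^{{\rm rk}\,\N_+}\det(\N_+)\,S_1(\N_+)\Big).\tag{1.2}
\]
Here $X^\beta$ is replaced by a small neighborhood of $Z_\beta$, and only the finitely many summands of $\beta$-weight zero contribute.}

This is the non-abelian localization theorem of [PV], where $G$ may be disconnected. The statement and its proof involve only a neighborhood of $G\cdot Z_\beta$, so compactness of $X$ plays no role.

\head{b). Two local computations}

\stmt{Proposition 1.2.}{Let $\beta\ne0$, and suppose that the $\beta$-weights of $E$ along $Z_\beta$ are nonnegative. Let $E^\beta$ be the subbundle of weight zero, and put $m={\rm rk}\,\N_+-\dim\uu$. Then the contribution of $G\cdot Z_\beta$ to $I_\mu(X,E)$ is $I^{G_\beta}_{\mu-\beta}(X^\beta,t^mE^\beta)$. In particular, it vanishes if all these weights are positive.}

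{\it Proof.} For $x\in Z_\beta$, the map $V\mapsto V_X(x)$ embeds $\g_\beta^\perp$ in the normal space of $X^\beta$. It pulls $\omega$ back to the symplectic form of the coadjoint orbit at $\beta$. The function $\langle\cdot,\beta\rangle$ on that orbit is maximal at $\beta$, so the tangent space there has positive $\beta$-weights and is isomorphic to $\uu$. Hence, near $Z_\beta$, we have $\N_+\cong\uu\oplus\N'$ as complex $G_\beta$-bundles, where $\N'$ has rank $m$.

Insert $F=\Lambda_t(T^*X)S_t(\g_\C)E$ in (1.2), and write $\g_\C=\g_{\beta,\C}\oplus\uu\oplus\uu^*$. We have
\[
\Lambda_t(\uu^*)S_t(\uu^*)=1,\qquad \Lambda_1(\uu^*)(-1)^{\dim\uu}\det(\uu)S_1(\uu)=1.
\]
So the coefficient in (1.2) is $E\,\Lambda_t(T^*X^\beta)S_t(\g_{\beta,\C})$ times
\[
\Big[\Lambda_t(\N_-^*)S_1(\N_-^*)\Big]\,\Big[S_1(\N')\sum_{j=0}^m(-1)^jt^{m-j}\wedge^j\N'\Big]\,\Big[\Lambda_1(\uu)S_t(\uu)\Big].
\]
The bundles $\N_-^*$, $\N'$ and $\uu$ have positive weights. The three brackets are thus $1$, $t^m$ and $1$, up to terms of positive weight. Taking the part of weight zero gives the result. $\Box$

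\medskip
Next let $C$ be a compact $G$-manifold on which $\dim\g_z$ is locally constant. Let $\oo\subset C\times\g$ be the bundle with fibres $\g_z^\perp$, which we identify with the bundle of tangent spaces to the orbits.

\stmt{Proposition 1.3.}{Let $Y$ be an invariant neighborhood of the zero section of $\oo$, with an invariant symplectic form whose moment map is $\mu(z,\xi)=\xi$. Then $C/G$ is a symplectic orbifold, and
\[
I_\mu(Y,F)=\chi_t\Big(C/G,\ \big(F|_C\otimes S_t(\g_{z,\C})\big)^{\g_z}\Big).\tag{1.3}
\]}

{\it Proof.} We follow the computation of [P] for a regular value. Write $TC=\mathcal H\oplus\oo$. Since $TC=\ker d\mu$ is the symplectic orthogonal of $\oo$, the form $\omega$ is nondegenerate on $\mathcal H$. By the slice theorem, $\g_z$ acts trivially on $\mathcal H_z$. So $\mathcal H$ descends to the tangent bundle of the symplectic orbifold $C/G$.

For a compatible structure $J$, the vector $JV_Y$ is the gradient of $\langle\mu,V\rangle$. Up to homotopy, $TY$ is therefore the pull-back of $\mathcal H\oplus\oo_\C$, where the real part of $\oo_\C$ is the orbit direction in $C$ and the imaginary part is tangent to the fibres of $Y$. We use the connection on $\oo$ obtained by projection from $C\times\g$. As $[\xi,\xi]=0$, the vector $\kappa_\mu(z,\xi)$ is then the real vector $\xi$.

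Write $v=v_{\mathcal H}+v'+\sqrt{-1}v''$ and consider the symbols
\[
c\big(v_{\mathcal H}+sv'+\xi+\sqrt{-1}v''\big),\qquad 0\le s\le1.
\]
On $T_GY$ we have $\langle v',\xi\rangle=0$. So these symbols fail to be invertible there only when $\xi=0$ and $v=0$. At $s=1$ we have $\sigma_\mu$. At $s=0$ we have the product of $c(v_{\mathcal H})$ with the Bott symbol $c(\xi+\sqrt{-1}v'')$, which is the direct image of $c(v_{\mathcal H})$ under $C\hookrightarrow Y$.

Thus $Q_\mu(Y,F')$ is, for any $F'$, the invariant index of $c(v_{\mathcal H})\otimes F'$ on $C$. Invariant sections take values in the $\g_z$-fixed subbundle, so this is the orbifold index $Q(C/G,(F'|_C)^{\g_z})$. Finally, $T^*Y|_C=\mathcal H^*\oplus\oo_\C$ and $\g=\oo_z\oplus\g_z$ give
\[
\Lambda_t(T^*Y)\,S_t(\g_\C)\big|_C=\Lambda_t(\mathcal H^*)\,S_t(\g_{z,\C}),
\]
and (1.3) follows. $\Box$

\head{c). A blow-up formula}

For a line bundle $\ell$ put
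\[
\psi_t(\ell)=\frac{(1-t)\ell}{1-t\ell}=(1-t)\sum_{k\ge1}t^{k-1}\ell^k.\tag{1.4}
\]
Note that $\psi_t(1)=1$. If $D$ is a smooth invariant divisor in a compact complex manifold $X$ and $\ell=\mathcal O(-D)$, then $\mathcal O_D=1-\ell$ and $T^*D=(T^*X-\ell)|_D$ in equivariant $K$-theory. Since $\psi_t(\ell)=1-(1-\ell)/(1-t\ell)$, this gives
\[
\chi_t(X,\psi_t(\ell)F)=\chi_t(X,F)-\chi_t(D,F).\tag{1.5}
\]

Now let $X$ be an almost complex $G$-manifold and $Y$ a closed invariant submanifold. Assume that a tubular neighborhood of $Y$ is identified with a neighborhood of the zero section in a Hermitian bundle $\N\to Y$ with an invariant unitary connection. Assume also that the almost complex structure there is the sum of the horizontal lift of one on $Y$ and the complex structure of the fibres. Blowing up the origin in each fibre gives a proper map $q:\widetilde X\to X$ and an exceptional divisor $D$. The line bundle $\ell=\mathcal O(-D)$ is canonically trivial off $D$. Components of $X$ on which $\N$ has rank zero are deleted.

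\stmt{Proposition 1.4.}{If $\phi:X\to\g$ is localizing, then so are $\phi|_Y$ and $\phi\circ q$, and
\[
I_\phi(X,F)=I_\phi(Y,F)+I_{\phi\circ q}\big(\widetilde X,\psi_t(\ell)\,q^*F\big).\tag{1.6}
\]}

{\it Proof.} An equivariant map $r$ sends zeros of $\kappa_{\phi\circ r}$ to zeros of $\kappa_\phi$. So composition with a proper equivariant map, or homotopy, preserves the localizing property. This proves the first assertion. Choose an invariant disc bundle around $Y$, of variable radius, which is closed in $X$. Compose $\phi$ with a homotopy, supported in this disc bundle, which collapses a smaller disc bundle onto $Y$. We may then assume that $\phi$ and $F$ are pulled back from $Y$ on the smaller disc bundle.

Let $\PP=\PP(\N\oplus\C)\supset\N$, and let $\widetilde\PP$ be its blow-up along the zero section. On both, pull back $\phi$ and $F$ from $Y$. Omitting $\phi$ from the notation, we claim that for every $k$,
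\[
I(X,F)+I(\widetilde\PP,\ell^kF)=I(\widetilde X,\ell^kF)+I(\PP,F).\tag{1.7}
\]

We use the rotation argument from the relative index theorem (cf.\ [B]). The manifold $X\sqcup\widetilde\PP$ contains two copies of a collar around a sphere bundle of $\N$, and all the data agree on these copies. Cutting both collars and regluing them crosswise produces $\widetilde X\sqcup\PP$.

On either manifold, each coefficient in (1.7) is computed by invariant pseudodifferential operators $A$ of order zero with symbol
\[
c\big(\rho\,v/|v|+(1-\rho)\,\kappa/|\kappa|\big).
\]
Here $\rho$ is an invariant, compactly supported cut-off function, equal to $1$ near the zeros of $\kappa$ and the same on both collars. We take $A$ equal to the bundle isomorphism $c(\kappa/|\kappa|)$ outside a compact set. It is Fredholm on invariant $L^2$-sections [A].

Define an equivariant unitary map $\Theta$ between the $L^2$-spaces of the two manifolds as follows. Off the collars it is the identity. On the collars a section is a pair of sections over a single collar, and $\Theta$ multiplies it by a matrix in $U(2)$ which moves from the identity to the transposition as one crosses the collar. This matrix commutes with the symbol. Hence, if $A$ and $A'$ are corresponding operators on the two manifolds, $\Theta A\Theta^{-1}-A'$ is a sum of compactly supported operators of order $-1$. It is compact, so the indices agree and (1.7) holds.

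Taking linear combinations in (1.7) and using $\psi_t(1)=1$, we obtain
\[
I(\widetilde X,\psi_t(\ell)F)-I(X,F)=I(\widetilde\PP,\psi_t(\ell)F)-I(\PP,F).\tag{1.8}
\]
On $\PP$ and $\widetilde\PP$, split $\kappa=\kappa^h+\kappa^v$ into horizontal and vertical parts, and deform the symbol through $c(v+\kappa^h+s\kappa^v)$, $0\le s\le 1$. At a characteristic point with $v\perp\kappa$ we have $|\kappa^h|^2+s|\kappa^v|^2=0$. Such points have $v=0$ and lie over the zeros of $\kappa$ in $Y$, so they stay in a compact set. At $s=0$ the symbol is the product of $\sigma_\phi$ on $Y$ with the Dolbeault symbol of the fibre.

By multiplicativity, it remains to compute the $U(n)$-equivariant genera of the fibres, where $n={\rm rk}\,\N$. A connected group acts trivially on the Hodge cohomology of a compact K\"ahler manifold. So (1.5) gives, as characters of $U(n)$,
\[
\chi_t({\rm Bl}_0\PP^n,\psi_t(\ell))-\chi_t(\PP^n)=(1+t)\sum_{j<n}t^j-\sum_{j<n}t^j-\sum_{j\le n}t^j=-1.
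\]
Thus the right side of (1.8) is $-I(Y,F)$. $\Box$

\head{\S 2. Proofs of Theorems 0.2 and 0.3}

In a) we remove the deepest strata by one blow-up. Iterating this step in b) defines $\chi^c_t$ and proves Theorem 0.2. In c) we show that $\chi_t^c$ is independent of choices, and in d) we deduce Theorem 0.3.

\head{a). Removing the deepest strata}

Let $(U,\omega,\mu)$ be a Hamiltonian $G$-manifold whose zero level $Z$ is compact. By the slice theorem, any point $x$ near $Z$ is joined to $Z$ by a path fixed by $G_x$. For $V\in\g_x$, the function $\langle\mu,V\rangle$ is constant on this path. After shrinking $U$ we therefore have
\[
\mu(x)\perp\g_x\qquad\hbox{for all }x\in U.\tag{2.1}
\]
Then $\kappa_\mu$ vanishes only on $Z$, and we put $I(U,F)=I_\mu(U,F)$. This depends only on the germ of $U$ along $Z$.

Suppose that $\dim\g_z\le d$ on $Z$, and let $C=\{z\in Z:\dim\g_z=d\}$. The local normal form at $z\in C$ is $G\times_{G_z}(\g_z^\perp\times\mathcal V)$, where $\mathcal V$ is the symplectic slice. In it, $C$ is $G\times_{G_z}\mathcal V^{\g_z}$. Hence $C$ is a compact submanifold, the kernel of $\omega|_C$ is the orbit bundle $\oo$, and the symplectic normal bundle $\N=(TC)^\omega/\oo$ satisfies
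\[
\N_z^{\g_z}=0.\tag{2.2}
\]

By the equivariant constant rank embedding theorem ([SL]; see also [MS]), a neighborhood of $C$ in $U$ is isomorphic to a neighborhood of $C$ in the following model. Let $Y\subset\oo$ be the coisotropic thickening of $(C,\omega|_C)$; it is of the form considered in Proposition 1.3. Give $\N$ an invariant compatible Hermitian structure. Choose an invariant unitary connection for which $\g_z^\perp$ acts horizontally over each $z\in C$; any invariant connection can be corrected to such a one by a one-form. Pull $\N$ back to $Y$, and give its total space the minimal coupling form. The moment map is
\[
\mu(z,\xi,v)=\xi+\mu_\N(v),\qquad \xi\in\g_z^\perp,\quad\mu_\N(v)\in\g_z,\tag{2.3}
\]
where $\mu_\N$ is the quadratic moment map of $\N_z$.

Since $|\mu|\ge|\xi|$, we can shrink $U$ so that $Y$ and a thin tube $\{|v|^2\le r_0\}$ around it meet $U$ in closed subsets. We may assume that the almost complex structure is tamed by $\omega$ and has the form required in Section 1c) near this tube. Let $q:\widetilde U\to U$ be the blow-up along $Y$, with divisor $D$ and line bundle $\ell$.

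Choose a smooth nondecreasing function $f$ with $f(r)=r$ near $0$ and $f(r)=1$ for $r\ge r_0$. Give $\ell$ the metric in which the canonical section of $\ell^*$ has squared norm $f(|v|^2)$. The fibrewise Chern connection and the connection of $\N$ define a connection on $\ell$, which is trivial outside the tube. Let $\tau$ be its Chern form and $\nu$ the moment map given by Kostant's formula. Thus $\langle\nu(x),V\rangle$ is the $V$-weight of $\ell_x$ for $V\in\g_x$. Set
\[
\widetilde\omega=q^*\omega+\varepsilon\tau,\qquad\widetilde\mu=\mu\circ q+\varepsilon\nu.
\]

On a fibre, $\widetilde\omega$ has the potential $|v|^2+\frac\varepsilon\pi\log f(|v|^2)$, and so is K\"ahler for small $\varepsilon>0$. On the tube, $\widetilde\omega$ is the minimal coupling form for this fibre. Its horizontal part is close to $\omega|_Y$ when $r_0$ and $\varepsilon$ are small. Thus $\widetilde\omega$ is symplectic, tames the lifted almost complex structure, and has moment map $\widetilde\mu$. In the tube we have, for $s\ge0$,
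\[
\mu\circ q+s\nu=
\begin{cases}
\xi+\Big(1+\dfrac{sf'(|v|^2)}{\pi f(|v|^2)}\Big)\mu_\N(v)&\hbox{off }D,\\[2ex]
\xi+\dfrac{s}{\pi|v|^2}\,\mu_\N(v)&\hbox{at }[v]\in D.
\end{cases}\tag{2.4}
\]

\stmt{Lemma 2.1.}{Let $\widetilde Z=\widetilde\mu^{-1}(0)$.

a) The bundle $\ell$ is $\widetilde\mu$-positive and admissible.

b) The set $\widetilde Z$ is compact, $q(\widetilde Z)\subset Z$, and $q$ identifies $\widetilde Z\setminus D$ with $Z\setminus C$. Each point of $\widetilde Z$ is a limit of points of $\widetilde Z\setminus D$ with the same stabilizer algebra.

c) All stabilizers on $\widetilde Z$ have dimension less than $d$.

d) If $F$ is admissible, then so is $q^*F$, and
\[
I(U,F)=\chi_t\big(C/G,\,F\otimes S_t(\g_{z,\C})^{\g_z}\big)+I\big(\widetilde U,\psi_t(\ell)\,q^*F\big).\tag{2.5}
\]}

{\it Proof.} a) Let $x\in\widetilde U$ and $V\in\g_x$. Then $V\in\g_{q(x)}$, so by (2.1) the $V$-weight of $\ell_x$ is $\langle\widetilde\mu(x),V\rangle/\varepsilon$. Both properties follow.

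b) By (2.4), in the tube $\widetilde Z$ is given by $\xi=0$ and $\mu_\N(v)=0$. Outside the tube nothing has changed. This proves the first sentence. If $[v]\in\widetilde Z\cap D$, the line through $v$ lies in $\widetilde Z$. By a), the stabilizer algebra of $[v]$ acts trivially on this line, so it is also the stabilizer algebra of each nonzero point of the line.

c) Off $D$ this follows from b). Let $[v]\in\widetilde Z\cap D$ lie over $z\in C$. If its stabilizer had dimension $d$, its Lie algebra would be $\g_z$. By a), $\g_z$ would then fix $v$, contrary to (2.2).

d) Admissibility of $q^*F$ follows from b). Propositions 1.4 and 1.3 give (2.5), with the last term replaced by $I_{\mu\circ q}(\widetilde U,\psi_t(\ell)q^*F)$.

Put $\phi_s=\mu\circ q+s\nu$ for $0\le s\le\varepsilon$. We claim that all zeros of $\kappa_{\phi_s}$ lie in the compact set $q^{-1}(Z)$. Let $x$ be a zero and put $\beta=\phi_s(x)\in\g_x$. By (2.1), $\beta\perp\mu(q(x))$. If $x\notin D$, then $\g_x$ acts trivially on $\ell_x$, so also $\beta\perp\nu(x)$. Hence $\beta=0$, and $q(x)\in Z$ by (2.4). If $x\in D$, then $\mu(q(x))=\xi$, and (2.4) gives $0=\langle\beta,\xi\rangle=|\xi|^2$. Hence $q(x)\in C$. This proves the claim.

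By homotopy invariance we may now replace $I_{\mu\circ q}$ by $I_{\widetilde\mu}$. Each coefficient of $\psi_t(\ell)q^*F$ is an integral combination of the bundles $\ell^kq^*F$ with $k\ge1$. At the zeros of $\kappa_{\widetilde\mu}$, which lie over $Z$, the stabilizer algebras act trivially on $q^*F$. So these bundles are $\widetilde\mu$-positive by a). By Proposition 1.2, only $\widetilde Z$ contributes, and (2.5) follows. $\Box$

\head{b). The genus of a stratum and the proof of Theorem 0.2}

Start with a neighborhood $U_{\dim G}$ of $Z$ in $M$. For $d=\dim G,\dots,1,0$ in turn, apply a) to $U_d$ and the integer $d$. This gives a compact manifold $C_d\subset U_d$ and a blow-up $U_{d-1}$ with line bundle $\ell_d$. We shrink $U_{d-1}$ around its zero level so that (2.1) holds again. If $C_d$ is empty, nothing changes and $\ell_d$ is trivial. By Lemma 2.1c), the zero level of $U_{-1}$ is empty.

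Pull-backs will be omitted from the notation. On $U_d$ put
\[
\Psi_d=\prod_{j>d}\psi_t(\ell_j).
\]
For a closed connected subgroup $H$ of dimension $d$, let
\[
\overline Z_H=\{z\in C_d:\ G_z^0=H\},\qquad\overline\Sigma_H=\overline Z_H/N(H).
\]
The compact symplectic orbifold $C_d/G$ is the disjoint union of the $\overline\Sigma_H$ over the conjugacy classes of such $H$. By Lemma 2.1b) and induction, $\overline\Sigma_H$ contains $\Sigma_H$ as a dense open subset. The complement is the union of the zero sets of the canonical sections of the $\ell_j^*$, $j>d$. In view of (1.5), we make the following definition.

\stmt{Definition 2.2.}{For admissible $E$ and a representation $R$ of $\pi_0N(H)$, set
\[
\chi_t^c(\Sigma_H,E\otimes R)=\chi_t\big(\overline\Sigma_H,\ E\otimes R\otimes\Psi_{\dim H}\big).
\]}

For a complex manifold with a simple normal crossing boundary, repeated use of (1.5) shows that such an expression is the usual inclusion-exclusion sum over the intersections of the boundary divisors. If all stabilizers on $Z$ have the same dimension, no blow-up precedes $C_d=Z$, and $\chi_t^c=\chi_t$.

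\medskip
{\it Proof of Theorem 0.2.} Since $M$ is closed, the left side of (0.5) is $I_\mu(M,E)$. Since $E$ is $\mu$-positive, Proposition 1.2 shows that this equals $I(U_{\dim G},E)$.

By Lemma 2.1, the coefficients of $E\Psi_d$ are combinations of admissible bundles on $U_d$. Hence (2.5) gives
\[
I(U_d,E\Psi_d)=\sum_{(H),\ \dim H=d}\chi_t^c\big(\Sigma_H,E\otimes B_t(H)\big)+I(U_{d-1},E\Psi_{d-1}).
\]
Summing over $d$ and using $I(U_{-1},\cdot)=0$, we get (0.5). $\Box$

\head{c). Independence of the choices}

\stmt{Proposition 2.3.}{The series $\chi^c_t(\Sigma_H,E\otimes R)$ does not depend on the choices made in constructing the $U_d$.}

{\it Proof.} Let $K=N(H)$, so that $\kk=\h+\g^H$. The fixed point set $U_j^H$ is a Hamiltonian $K$-manifold. Its moment map is the restriction of that of $U_j$, which takes values in $\g^H\subset\kk$.

We first check that the proof of Lemma 2.1d) applies to these fixed point sets. For $z\in C_j^H$ we have an orthogonal decomposition
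\[
\kk=\kk_z\oplus(\g_z^\perp)^H.\tag{2.6}
\]
So the fixed point set $Y^H$ of the center of the blow-up is a model as in Proposition 1.3 for the $K$-manifold $C_j^H$. Its normal bundle in $U_j^H$ is $\N^H$. The blow-up of $U_j^H$ along $Y^H$ is a union of components of $\widetilde U_j^H$. On the remaining components $H$ acts nontrivially on $\ell_j$, so they miss the zero level. The vector fields $\kappa_{\phi_s}$ are the restrictions of those used before, and $\ell_j$ remains positive. Thus (2.5) holds for $K$ at each step, and
\[
I^K\big(U^H_{\dim G},E\otimes R\big)=\sum_j\chi_t\big(C_j^H/K,\ E\,\Psi_j\,R\,S_t(\kk_{z,\C})^{\kk_z}\big).\tag{2.7}
\]
The left side involves no choices.

By (2.6), the $K$-orbits in $(G/G_z)^H$ are open. With the slice theorem, this shows that the $K$-conjugacy class of $H'=G_z^0\supset H$ is locally constant on $C_j^H$. So $C_j^H$ is a finite disjoint union of manifolds
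\[
K\times_{K'}\overline Z_{H'},\qquad K'=K\cap N(H'),
\]
indexed by $K$-conjugacy classes of connected subgroups $H'\supset H$ of dimension $j$.

The group $K'$ contains the centralizer of $H'$, so $K'H'$ is open in $N(H')$. Moreover $H'$ acts trivially on $\overline Z_{H'}$, and on $E$ and the $\ell_i$, $i>j$, over it. By Frobenius reciprocity, the corresponding term of (2.7) is $\chi^c_t(\Sigma_{H'},E\otimes R')$, where
\[
R'={\rm Ind}_{K'H'}^{N(H')}\big(R\otimes S_t((\kk\cap\h')_\C)\big)^{K\cap H'}.
\]
The identity component of the centralizer of $H'$ acts trivially on $R$ and on $\kk\cap\h'$. Hence $R'$ is a series of representations of $\pi_0N(H')$. It depends only on $H$, $H'$ and $R$. For $H'=H$ it is $R\otimes B_t(H)$.

We now argue by descending induction on $\dim H$. The terms of (2.7) with $H'\ne H$ are independent of the choices, and therefore so is $\chi_t^c(\Sigma_H,E\otimes R\otimes B_t(H))$, for every $R$. Since $B_t(H)=1+O(t)$ is invertible in $R(\pi_0K)[[t]]$, the proposition follows. $\Box$

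\head{d). Proof of Theorem 0.3}

The Atiyah-Bott fixed point formula gives the well-known identity
\[
\chi_t(O_\xi,L_\xi)=P_\xi(t).
\]
Consequently $\chi_t(O_\xi^-,L_\xi^*)$ is the dual character $P_\xi^*$. On $R(G)[[t]]$ consider the pairing
\[
\langle a,a'\rangle_t=\big[a\otimes a'^*\otimes S_t(\g_\C)\big]^G.
\]
The bundle $E\boxtimes L_\xi^*$ is a moment bundle on $M\times O_\xi^-$, and $\chi_t$ is multiplicative. So Theorem 0.2 gives
\[
\langle\chi_t(M,E),P_\xi\rangle_t=\st(M_\xi,E_\xi).\tag{2.8}
\]

Apply (2.8) to $(M,E)=(O_\eta,L_\eta)$. If $\eta\ne\xi$, the reduction is empty. If $\eta=\xi$, the zero level is a single orbit. Its stabilizer $G_\xi$ is connected and acts trivially on the fibre of $L_\xi\boxtimes L_\xi^*$. The right side of (2.8) is then $\dim B_t(G_\xi)=1/b_\xi(t)$, by Chevalley's theorem. We recover Macdonald's orthogonality relations
\[
\langle P_\eta,P_\xi\rangle_t=\delta_{\eta\xi}/b_\xi(t).\tag{2.9}
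\]

Modulo $t$, the $P_\xi$ are the irreducible characters. Hence $\chi_t(M,E)$ has a $t$-adically convergent expansion $\sum_\xi a_\xi(t)P_\xi(t)$. By (2.8) and (2.9), $a_\xi=b_\xi\,\st(M_\xi,E_\xi)$. This vanishes unless $\xi\in\mu(M)$, and (0.7) follows. $\Box$

\head{\S 3. Applications and complements}

In a) we return to the invariant part computed in [TZ2]. In b) we work out some singular examples, and in c) we examine the hypotheses on $E$. The group $G$ is connected throughout.

\head{a). The invariant part for a non-abelian group}

Let $2\rho$ be the sum of the positive roots. Write $\xi\le2\rho$ if $2\rho-\xi$ is a sum of positive roots, possibly empty.

\stmt{Corollary 3.1.}{For a moment bundle $E$,
\[
\chi_t(M,E)^G=\sum_{\xi\le2\rho}P_\xi(t)^G\,b_\xi(t)\,\st(M_\xi,E_\xi).\tag{3.1}
\]}

{\it Proof.} By (0.7), it suffices to show that $P_\xi^G=0$ unless $\xi\le2\rho$. Expand the numerator in (0.6). This writes $P_\xi$ as a combination of the Weyl characters attached to the weights $\xi-\gamma$, where $\gamma$ is a sum of distinct positive roots. Such a character contains the trivial one only if $\xi-\gamma+\rho=w\rho$ for some $w\in W$. In that case $2\rho-\xi=(2\rho-\gamma)+(\rho-w\rho)$. $\Box$

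\medskip
For a torus only $\xi=0$ occurs, so (0.2) holds at a singular level once $\chi_t(M_G,E_G)$ is replaced by $\st(M_G,E)$. For $G=SU(2)$ with positive root $\alpha$, we have $P_\alpha^G=-t$, and
\[
\chi_t(M,E)^G=(1-t^2)\,\st(M_0,E_0)-t(1-t)\,\st(M_\alpha,E_\alpha).
\]
The second term accounts for the example following (0.2).

\medskip
{\bf Remark 3.2.} The $P_\xi$ form a ${\bf Z}[t]$-basis of $R(G)[t]$ [Ma2]. So each coefficient $b_\xi\,\st(M_\xi,E_\xi)$ in (0.7) is a polynomial, and $t$ may be specialized.

At $t=-1$ we obtain the twisted signature operator. Let $\xi$ be a regular value of $\mu$. If $\xi$ is interior to the Weyl chamber, the coefficient of $P_\xi(-1)$ is $2^{{\rm rk}\,G}\chi_{-1}(M_\xi,E_\xi)$. If $\xi$ lies on a wall, it is zero, because some $d_i$ equals $2$.

Duals of moment bundles are also covered. For connected $M$ of complex dimension $n$, Serre duality at the level of symbols gives $\chi_t(M,E^*)=t^n\chi_{1/t}(M,E)^*$.

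\head{b). Examples}

Suppose that $M_\xi$ is a point, and let $x\in\mu^{-1}(\xi)$. There is then a single stratum, and we get the following.

\stmt{Corollary 3.3.}{In this case the coefficient of $P_\xi$ in $\chi_t(M,E)$ is
\[
b_\xi(t)\,\big[E_x\otimes\C_{-\xi}\otimes S_t(\g_{x,\C})\big]^{G_x}.
\]}

This determines $\chi_t(M,E)$ for every multiplicity-free manifold. Two known formulas serve as checks.

For a toric manifold with its prequantum bundle, the coefficient is $(1-t)^k$, where $k$ is the dimension of the open face containing $\xi$. Up to normalization, this is the formula of [Ag].

Next, let $U(n-1)$ act on the $U(n)$-orbit of Hermitian matrices with integral spectrum $\lambda$. Let $m_j(\xi)$ be the multiplicity of $j$ in $\xi$. If a matrix $x$ in the orbit has upper left block $\xi$, the off-diagonal part of its last column has components $z_j\in\C^{m_j(\xi)}$. The function $\det(u-x)/\det(u-\xi)$ has residue $-|z_j|^2$ at $u=j$. So $M_\xi$ is a point, and $z_j\ne0$ exactly when $m_j(\xi)=m_j(\lambda)+1$. For each such $j$, the factor $U(m_j(\xi))$ of $G_\xi$ is replaced by $U(m_j(\xi)-1)$ in $G_x$. The coefficient is therefore
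\[
\prod_{j:\ m_j(\xi)=m_j(\lambda)+1}\big(1-t^{m_j(\xi)}\big).
\]
This is the branching rule for Hall-Littlewood polynomials [Ma1, III.5].

For an example with a non-compact stratum, let $SU(2)$ act on $(\PP^1)^4$, with $E=\mathcal O(k,k,k,k)$ and $k\ge1$. The quotient is a sphere, on which $E$ has degree $k$. Three of its points have a circle as stabilizer. The right side of (0.5) is
\[
\frac3{1-t}+\big[(k+1)-t(k-1)-3\big].
\]
The left side is $\langle P_k^2,P_k^2\rangle_t$. From $P_k^2=P_{2k}+(1-t)\sum_{0<j<k}P_{2j}+(1+t)P_0$ and (2.9), it equals $\frac{2+t}{1-t}+(k-1)(1-t)$. The two expressions agree.

\head{c). The hypotheses on $E$}

Suppose that $E$ is admissible, and that the weights in Definition 0.1a) are only assumed nonnegative. Proposition 1.2 and the proof of Theorem 0.2 then give the exact correction to (0.5):
\[
\big[\chi_t(M,E)\otimes S_t(\g_\C)\big]^G=\st(M_G,E)+\sum_{\beta\ne0}I^{G_\beta}_{\mu-\beta}(M^\beta,t^mE^\beta).
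\]
For trivial $E$ this is an analogue of Kirwan's formula for the equivariant Poincar\'e series [K1]. The correction need not vanish. For the standard circle action on $\PP^1$, with $0$ interior to $\mu(M)$ and $E$ trivial, it equals $2t/(1-t)$.

Admissibility cannot be dropped either. Let the circle act on $\PP^1$ in the standard way. First take $\mu(M)=[0,1]$, and let $E$ be the line bundle with weights $-1$ and $1$ at the minimum and the maximum. Then take $\mu(M)=[-1,0]$, with weights $-2$ and $-1$. In both cases $E$ is $\mu$-positive and $Z$ is one fixed point, at which $E$ has weight $-1$. But the left side of (0.5) is $1$ in the first case and $0$ in the second. So without admissibility there is no formula in terms of the $G$-space $Z$ and the bundle $E|_Z$ alone.

\head{References}

{\small
\noindent[Ag] J. Agapito, A weighted version of quantization commutes with reduction for a toric manifold. arXiv:math/0307318.

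\noindent[A] M. F. Atiyah, {\it Elliptic Operators and Compact Groups.} Lecture Notes in Math. 401, Springer, 1974.

\noindent[B] U. Bunke, A $K$-theoretic relative index theorem and Callias-type Dirac operators. {\it Math. Ann.} 303 (1995), 241-279.

\noindent[GR] V. Guillemin and E. Rassart, Signature quantization, representations of compact Lie groups, and a $q$-analogue of the Kostant partition function. arXiv:math/0405379.

\noindent[GSW] V. Guillemin, S. Sternberg and J. Weitsman, Signature quantization. {\it J. Differential Geom.} 66 (2004), 139-168.

\noindent[K1] F. C. Kirwan, {\it Cohomology of Quotients in Symplectic and Algebraic Geometry.} Princeton Univ. Press, 1984.

\noindent[K2] F. C. Kirwan, Partial desingularisations of quotients of nonsingular varieties and their Betti numbers. {\it Ann. of Math.} 122 (1985), 41-85.

\noindent[Ma1] I. G. Macdonald, {\it Symmetric Functions and Hall Polynomials.} 2nd ed., Oxford Univ. Press, 1995.

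\noindent[Ma2] I. G. Macdonald, Orthogonal polynomials associated with root systems. {\it S\'em. Lothar. Combin.} 45 (2000), B45a.

\noindent[MS] E. Meinrenken and R. Sjamaar, Singular reduction and quantization. {\it Topology} 38 (1999), 699-762.

\noindent[P] P.-E. Paradan, Localization of the Riemann-Roch character. {\it J. Funct. Anal.} 187 (2001), 442-509.

\noindent[PV] P.-E. Paradan and M. Vergne, Witten non abelian localization for equivariant $K$-theory, and the $[Q,R]=0$ theorem. {\it Mem. Amer. Math. Soc.} 261 (2019); arXiv:1504.07502.

\noindent[SL] R. Sjamaar and E. Lerman, Stratified symplectic spaces and reduction. {\it Ann. of Math.} 134 (1991), 375-422.

\noindent[Te] C. Teleman, The quantization conjecture revisited. {\it Ann. of Math.} 152 (2000), 1-43.

\noindent[To] S. Torres, Bott vanishing using GIT and quantization. arXiv:2003.10617.

\noindent[TZ1] Y. Tian and W. Zhang, An analytic proof of the geometric quantization conjecture of Guillemin-Sternberg. {\it Invent. Math.} 132 (1998), 229-259.

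\noindent[TZ2] Y. Tian and W. Zhang, Symplectic reduction and a weighted multiplicity formula for twisted Spin$^c$-Dirac operators. arXiv:math/9802105.
}

\end{document}
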